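\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{informal}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\PoA}{\mathrm{PoA}}

\title{The Exact Price of Anarchy of Platform Equilibrium:\\
Gross Substitutes, Multi-Supply Sellers, and Equilibrium Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Platform Equilibrium model of Eden, Ma and Parkes. Sellers either trade with the buyers they already know or pay a platform a fraction of their revenue to reach all buyers, and the market clears at the maximum competitive prices. For unit-demand buyers and unit-supply sellers, they proved that capping the fraction at $\alpha<1$ bounds the price of anarchy by $(2-\alpha)/(1-\alpha)$. They left gross-substitutes buyers and multi-supply sellers open.

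We prove three things. (i) With gross-substitutes buyers, and sellers who own up to $k$ items and may withhold some, every coarse correlated equilibrium is within a factor $1+H_k/(1-\alpha)$ of the optimal welfare, where $H_k$ is the $k$-th harmonic number. (ii) The same factor holds when the platform's revenue is not counted as welfare. In the original model, this raises the share guaranteed to buyers and sellers from $(1-\alpha)^2/(2-\alpha)$ to the optimal $(1-\alpha)/(2-\alpha)$. (iii) The factor is exact for every $\alpha$ and $k$, even when the platform chooses both the fee and the equilibrium to maximize revenue. This is new already for $k=1$, where the known tight example uses an equilibrium that the platform would not choose. We also treat incomplete information, production costs, and submodular buyers.
\end{abstract}

\section{Introduction}

Online marketplaces and delivery apps let a seller reach buyers she could not reach alone, and they take a share of each sale in return. A high commission keeps sellers away and leaves valuable trades unrealized, and several jurisdictions have responded by capping commissions. A regulator weighing such a cap wants to know how much welfare it secures, and how much of that welfare stays with buyers and sellers.

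\citet{EMP23} introduced a model for these questions. A bipartite network records which buyers and sellers can trade directly. The platform announces a fee, each seller decides whether to join, and the resulting market clears at the maximum competitive prices. A Nash equilibrium of the sellers' game is called a \emph{Platform Equilibrium}. Their main theorem concerns unit-demand buyers and unit-supply sellers. It says that if the fee is at most $\alpha$, every Platform Equilibrium has at least a $\frac{1-\alpha}{2-\alpha}$ fraction of the optimal welfare.

That theorem leaves three questions. The first is whether it survives in richer markets. Its authors extend it to additive-over-partition valuations, and list gross-substitutes valuations and multi-supply sellers as open directions. The second is how much of the guaranteed welfare the platform can take as fees. The third is whether the bound is tight for a platform that selects its most profitable equilibrium, which is how they define the price of anarchy. We answer all three.

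\subsection{Results and Techniques}

We allow arbitrary gross-substitutes buyers. Each seller owns at most $k$ items, possibly different from one another. She chooses whether to join and which of her items to offer, so she may restrict supply to raise her prices. With $k=1$ and unit-demand buyers, this is exactly the original model. Let $H_k=1+\frac12+\dots+\frac1k$.

\paragraph{Welfare net of fees.} Section~\ref{sec:upper} proves the following guarantee.

\begin{informal}[Informal Version of Theorem~\ref{thm:upper}]
Suppose the fee is at most $\alpha<1$. In every coarse correlated equilibrium, the expected total utility of buyers and sellers, after fees, is at least a $\frac{1-\alpha}{1-\alpha+H_k}$ fraction of the optimal welfare. The same therefore holds for the expected social welfare.
\end{informal}

For $k=1$ the fraction is $\frac{1-\alpha}{2-\alpha}$. The previous guarantee for buyers and sellers was $\frac{(1-\alpha)^2}{2-\alpha}$ \citep[Section~5.2]{EMP23}. Under a $30\%$ cap, their guaranteed share rises from $28.8\%$ to $41.2\%$.

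The proof represents each item by two \emph{listings}, one on the platform and one off it, which buyers regard as perfect substitutes. Welfare is then a submodular function of the set of listings. A seller can secure a $(1-\alpha)/H_k$ share of her potential contribution by offering a random subset of her items on the platform. Sellers already on the platform leave slack in this comparison, and the slack covers the fees.

\paragraph{A platform that selects the equilibrium.} In the tight example of \citet[Section~5.3]{EMP23}, no seller joins and the platform earns nothing. As they note, it is also an equilibrium for everyone to join. That equilibrium is efficient and gives the platform the largest possible revenue. So for $\alpha>0$ the example has ratio $1$ under the definition in their Section~2.2, and one might hope that the platform's self-interest improves the bound. Section~\ref{sec:lower} shows that it does not.

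\begin{informal}[Informal Version of Theorem~\ref{thm:lower} and Corollary~\ref{cor:exact}]
For every cap $\alpha\in[0,1)$ and every $k\ge1$, the price of anarchy is exactly $1+\frac{H_k}{1-\alpha}$, even if the platform chooses the fee and the Platform Equilibrium to maximize its revenue. The lower bound needs only unit-demand buyers.
\end{informal}

This is the technical core of the paper, since we must control all mixed equilibria at all fees below the cap. We take many copies of a two-seller market and add logarithmically many auxiliary agents. Once enough of the original sellers join, the auxiliary sellers are forced to join too. The excess supply then drives most prices to nearly zero. The platform earns more by keeping almost everyone out and charging one captive seller.

\paragraph{Generalizations.} Section~\ref{sec:general} extends the guarantee to incomplete information and gives a tight bound with production costs. It also shows that if sellers are paid their marginal contributions, the factor $\frac{2-\alpha}{1-\alpha}$ holds for all submodular buyers and all $k$, while no constant factor holds for XOS buyers.

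\subsection{Related Work}

The closest work is \citet{EMP23}, which builds on the buyer--seller networks of \citet{KM00}. The same model and bound appear in Chapter~2 of \citet{Ma26}. \citet{DGMP24} study a platform that chooses which links to add to such a network. \citet{BGKM17} and \citet{BCCS21} study platforms that choose matchings or commissions in markets without off-platform trade.

Our upper bound follows the method of \citet{Vetta02} for games in which players earn their marginal contribution to a submodular objective. Its extension to coarse correlated equilibria follows the smoothness principle of \citet{Rough15}. The harmonic factor comes from the literature on multi-item sellers. \citet{BNP14} show a logarithmic loss for a monopolist facing one buyer, and our random offer is adapted from their logarithmic approximation to the monopolist's pricing problem. \citet{LOBR15} study several sellers and one submodular buyer, including a game in which sellers choose subsets and items are priced at their marginal values. For pure equilibria they prove an upper bound of $1+H_k$ and a lower bound of $H_k$. Their model has no network, platform, or fee. What we add to these arguments is the reduction to listings and the accounting that removes the platform's revenue from the guarantee.

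The two-seller instance of Section~\ref{sec:pair} combines the cyclic example of \citet{EMP23} with the harmonic values used by \citet{LOBR15}. We know of no earlier version of the construction in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

A \emph{market} has finite sets of buyers $B$ and sellers $S$, and a bipartite graph $G$ of direct links between them. Seller $j$ owns a nonempty set $I_j$ of at most $k$ items. These sets are disjoint, and $I$ is their union. Buyer $i$ has a monotone valuation $v_i:2^I\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. At item prices $\mathbf p$, he \emph{demands} the sets $D$ that maximize $v_i(D)-\sum_{g\in D}p_g$. A \emph{competitive equilibrium} consists of nonnegative prices and an allocation in which every buyer gets a demanded set and unsold items have price zero.

\begin{definition}[Gross Substitutes]
A valuation is \emph{gross substitutes} if, for all prices $0\le\mathbf p\le\mathbf p'$ and every set $D$ demanded at $\mathbf p$, some set demanded at $\mathbf p'$ contains every $g\in D$ with $p'_g=p_g$.
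\end{definition}

Unit-demand valuations are an example. Unless stated otherwise, all valuations are gross substitutes. We use the following standard facts.

\begin{theorem}[\citealp{KC82,GS99,LLN06}]\label{thm:known}
Consider buyers with monotone gross-substitutes valuations over a finite set of objects. Let $W(X)$ be the maximum total value of an allocation of the objects in $X$.
\begin{enumerate}
\item[(i)] The function $W$ is monotone and submodular.
\item[(ii)] The market with objects $X$ has a competitive equilibrium, and every competitive allocation has value $W(X)$. There is a coordinate-wise maximum competitive price vector, and it prices each $\lambda\in X$ at $W(X)-W(X\setminus\{\lambda\})$.
\end{enumerate}
\end{theorem}

We write $W(X\mid X')=W(X\cup X')-W(X')$.

\subsection{Platform Equilibrium}

Each item $g$ has two \emph{listings}, $g^\on$ and $g^\off$. Every buyer can access $g^\on$. Only the buyers linked to the owner of $g$ can access $g^\off$. For $T\subseteq I$, let $T^\on$ and $T^\off$ be the corresponding sets of listings. Buyer $i$ values a set $X$ of listings at
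\[
\tilde v_i(X)=v_i\bigl(\{g: X\text{ contains a listing of $g$ that $i$ can access}\}\bigr).
\]

\begin{lemma}\label{lem:lift}
If $v_i$ is gross substitutes, then so is $\tilde v_i$.
\end{lemma}

The proof is in Appendix~\ref{app:lift}. From now on $W$ is the function of Theorem~\ref{thm:known} for the valuations $\tilde v_i$. Sets containing both listings of an item occur only in the analysis. The \emph{optimal welfare} is $W^\star=W(I^\on)$.

The platform posts a fee $\beta\in[0,1)$. The sellers then act simultaneously. Seller $j$ picks a nonempty set $T\subseteq I_j$ to offer, and either joins, playing $a_j=T^\on$, or stays off, playing $a_j=T^\off$. We identify a profile $a$ with the set $\bigcup_j a_j$, and likewise for $a_{-j}$. The \emph{social welfare} is $W(a)$. The market clears at the maximum competitive prices
\[
p_\lambda(a)=W(a)-W(a\setminus\{\lambda\}),\qquad \lambda\in a.
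\]
Seller $j$'s utility $u_j(a)$ is $\sum_{\lambda\in a_j}p_\lambda(a)$ if she stays off, and $1-\beta$ times this sum if she joins.

\begin{definition}[Equilibria]
A \emph{Platform Equilibrium} is a pure or mixed Nash equilibrium of this game. A distribution over profiles is a \emph{coarse correlated equilibrium} if $\E[u_j(a)]\ge\E[u_j(a'_j,a_{-j})]$ for every seller $j$ and every fixed action $a'_j$.
\end{definition}

Every Platform Equilibrium is a coarse correlated equilibrium. Let $R^\on(a)$ and $R^\off(a)$ be the total prices of the on-platform and off-platform listings in $a$. The platform's revenue is $\beta R^\on(a)$. The total utilities of the sellers and of the buyers are, respectively,
\[
U(a)=R^\off(a)+(1-\beta)R^\on(a),\qquad Y(a)=W(a)-R^\on(a)-R^\off(a)\ge0 .
\]
These three quantities sum to $W(a)$.

\subsection{Modeling a Revenue-Maximizing Platform}

Fix a cap $\alpha\in[0,1)$. Consider all pairs $(\beta,\sigma)$ where $\beta\in[0,\alpha]$ and $\sigma$ is a Platform Equilibrium at fee $\beta$. Call such a pair \emph{platform-optimal} if it maximizes expected revenue among them. One exists, because the set of pairs is nonempty and compact and revenue is continuous on it. The next definition is that of \citet[Section~2.2]{EMP23}, applied to our larger class of markets.

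\begin{definition}[Price of Anarchy]\label{def:poa}
$\PoA(\alpha,k)$ is the supremum of $W^\star/\E_{a\sim\sigma}[W(a)]$ over all markets with $W^\star>0$ and at most $k$ items per seller, and over all platform-optimal pairs $(\beta,\sigma)$.
\end{definition}

\section{Main Positive Result: Welfare Net of Fees}\label{sec:upper}

The upper bound makes no assumption about how the platform picks the fee or the equilibrium.

\begin{theorem}\label{thm:upper}
In every coarse correlated equilibrium at a fee $\beta\le\alpha<1$,
\[
W^\star\le \E[Y]+\Bigl(1+\frac{H_k}{1-\alpha}\Bigr)\E[U].
\]
In particular, $\displaystyle \E[W]\ge\E[Y+U]\ge\frac{1-\alpha}{1-\alpha+H_k}\,W^\star$.
\end{theorem}

\subsection{Coarse Correlated Equilibrium Bound}

The first lemma gives each seller a deviation that does not depend on what the others do.

\begin{lemma}\label{lem:offer}
Let $O_j\subseteq I_j$ have $h\ge1$ items. Draw $t\in\{1,\dots,h\}$ with probability $1/(tH_h)$, and let $T$ be a uniformly random $t$-element subset of $O_j$. For every $a_{-j}$,
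\[
\E_T\Bigl[\sum_{\lambda\in T^\on}p_\lambda(T^\on,a_{-j})\Bigr]=\frac{W(O_j^\on\mid a_{-j})}{H_h}.
\]
\end{lemma}

\begin{proof}
Let $f_t$ be the average of $W(T^\on\cup a_{-j})$ over the $t$-element subsets $T$ of $O_j$. Deleting a uniform element from a uniform $t$-element set leaves a uniform $(t-1)$-element set. So, conditional on $t$, the expected total price is $t(f_t-f_{t-1})$. Averaging over $t$ gives $(f_h-f_0)/H_h$.
\end{proof}

The second lemma compares the sellers' potential contributions with the optimum. The term $R^\on$ does not appear in it, which is what lets us exclude the platform's revenue.

\begin{lemma}\label{lem:cover}
For every profile $a$,
\[
W^\star\le Y(a)+R^\off(a)+\sum_{j\in S}W(I_j^\on\mid a_{-j}).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift} and Theorem~\ref{thm:known}, $W$ is monotone and submodular. Hence
\[
W^\star\le W(a\cup I^\on)\le W(a)+\sum_j W(I_j^\on\mid a).
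\]
Let $J_j=a_j\cap I_j^\on$, which is empty if $j$ stays off. By submodularity,
\[
W(I_j^\on\mid a)\le W(I_j^\on\mid a_{-j}\cup J_j)=W(I_j^\on\mid a_{-j})-W(J_j\mid a_{-j}).
\]
Add the listings of $J_j$ to $a_{-j}$ one at a time. Each listing $\lambda$ is added to a subset of $a\setminus\{\lambda\}$, so it contributes at least $p_\lambda(a)$. Thus $\sum_jW(J_j\mid a_{-j})\ge R^\on(a)$. The lemma follows because $W(a)-R^\on(a)=Y(a)+R^\off(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Seller $j$ does not gain by joining with the random offer of Lemma~\ref{lem:offer} for $O_j=I_j$. Therefore
\[
\E[u_j]\ge\frac{1-\alpha}{H_k}\,\E\bigl[W(I_j^\on\mid a_{-j})\bigr].
\]
Summing over $j$ and applying Lemma~\ref{lem:cover} gives $W^\star\le\E[Y+R^\off]+\frac{H_k}{1-\alpha}\E[U]$. Finally, $R^\off\le U$.
\end{proof}

\subsection{Tight Instance without Equilibrium Selection}\label{sec:pair}

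For the rest of the paper, let
\[
c=\frac1{1-\alpha}\ge1,\qquad w_t=\frac ct+\frac1k\quad(t=1,\dots,k).
\]
A \emph{pair} consists of two sellers, called \emph{partners}, and $2k$ unit-demand buyers. Each seller has $k$ identical units. For each seller $j$, with partner $j'$, there are buyers $b_{j,1},\dots,b_{j,k}$. Buyer $b_{j,t}$ values a unit of $j$ at $w_t$ and a unit of $j'$ at $1/k$, and he is linked only to $j'$. We write $(\on,q)$ and $(\off,q)$ for the actions that offer $q$ units.

\begin{proposition}\label{prop:pair}
In a pair at fee $\alpha$, it is a Platform Equilibrium for both sellers to play $(\off,k)$. Its welfare is $2$, whereas $W^\star=2(1+cH_k)$.
\end{proposition}

\begin{proof}
The optimum gives each $b_{j,t}$ a unit of $j$, for a total of $2\sum_tw_t=2(1+cH_k)$. Suppose $j'$ plays $(\off,k)$. Then $(\off,q)$ earns $j$ exactly $q/k\le1$. If $j$ joins, a unit given to $b_{j,t}$ adds $w_t-1/k=c/t$ to the welfare, since the displaced unit of $j'$ has no other use. A unit given to some $b_{j',t}$ adds only $1/k\le c/k$. So under $(\on,q)$ each unit has price $c/q$, and $j$ earns $(1-\alpha)c=1$.
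\end{proof}

\section{Market Efficiency When the Platform Selects the Equilibrium}\label{sec:lower}

For $\alpha>0$, the equilibrium of Proposition~\ref{prop:pair} is not platform-optimal. This section builds a market in which every platform-optimal choice is almost as inefficient.

\begin{theorem}\label{thm:lower}
For every $\alpha\in(0,1)$, $k\ge1$ and $\epsilon>0$, there is a market with unit-demand buyers and at most $k$ identical items per seller in which every platform-optimal pair $(\beta,\sigma)$ satisfies
\[
\frac{W^\star}{\E_{a\sim\sigma}[W(a)]}>1+\frac{H_k}{1-\alpha}-\epsilon .
\]
\end{theorem}

\begin{corollary}\label{cor:exact}
For all $\alpha\in[0,1)$ and $k\ge1$, $\PoA(\alpha,k)=1+\frac{H_k}{1-\alpha}$. The value is the same if $W$ is replaced by $Y+U$ in the denominator of Definition~\ref{def:poa}.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:upper} gives both upper bounds. Since $Y+U\le W$, it suffices to prove the lower bound for $W$. For $\alpha>0$ this is Theorem~\ref{thm:lower}. For $\alpha=0$ every equilibrium is platform-optimal, and Proposition~\ref{prop:pair} applies.
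\end{proof}

\subsection{The Market}

The following constants depend only on $\alpha$ and $k$:
\[
V=w_1=c+\frac1k,\qquad \rho=1+\frac1{2kc},\qquad \theta=\rho^{1/(2k)},\qquad \Lambda=c(V+3),\qquad L=\Lambda+2V.
\]
Note that $1<\theta<\rho<2$ and $\rho c<V$. For a large integer $N$, let
\[
\gamma_\ell=\frac{\theta^{\ell-1}}{4kN},\qquad M=\min\{\ell:\gamma_\ell\ge V\},\qquad K=2ML+V+3 .
\]
Then $V\le\gamma_M<2V$, and both $M$ and $K$ are $\Theta(\log N)$. We take $N$ large enough that $M\ge2kL$. In particular, $M\ge2k$.

The market contains $N$ pairs. We call their sellers, units and buyers \emph{regular}. For each $\ell=1,\dots,M$ we add a \emph{reserve} seller $r_\ell$, a \emph{standby} seller $s_\ell$, and two buyers $x_\ell$ and $y_\ell$. We also add a \emph{captive} seller $z$ and a buyer $d$. Each added seller has one item. All buyers are unit-demand, so allocations are matchings. Table~\ref{tab:market} gives the values and links. Every value, except those of $d$, is at most $L$.

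\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Buyer & Value for regular units & Value for other items & Linked to\\
\midrule
$b_{j,t}$ & $w_t$ for $j$, \ $1/k$ for $j'$ & $\Lambda+w_t$ for every reserve seller & $j'$\\
$x_\ell$ & $0$ & $\Lambda+\gamma_\ell$ for $r_\ell$ & nobody\\
$y_\ell$ & $L-1$ for every regular unit & $L$ for $r_\ell$ and for $s_\ell$ & $r_\ell$\\
$d$ & $K-1$ for every regular unit & $K$ for $z$ & nobody\\
\bottomrule
\end{tabular}
\caption{The market for Theorem~\ref{thm:lower}. Values not listed are zero.}\label{tab:market}
\end{table}

The added agents work as follows. Regular units on the platform compete for $y_\ell$, which pushes $r_\ell$ onto the platform. Then $s_\ell$ takes over $y_\ell$, and the item of $r_\ell$ becomes extra supply for the regular buyers, at opportunity cost $\gamma_\ell$. These costs are finely spaced, so no regular seller can raise prices much by withholding.

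\subsection{An Equilibrium with High Revenue}

\begin{lemma}\label{lem:bad}
At fee $\alpha$, it is a Platform Equilibrium for $z$ to join and for all other sellers to stay off and offer everything. Its revenue is $\alpha K$.
\end{lemma}

\begin{proof}
Seller $z$ has price $K$, and she would earn nothing off the platform. Seller $r_\ell$ earns $L$, and no buyer values her item above $L$. If $s_\ell$ joins, her price is zero: buyer $y_\ell$ already obtains $L$ from $r_\ell$, who has no other link.

Suppose a regular seller joins. Giving one of her units to $y_\ell$ or $d$ lowers that buyer's value, and it frees an item that no other buyer both values and can access. So her prices are those of an isolated pair. The same is true if she stays off. By Proposition~\ref{prop:pair}, she cannot gain.
\end{proof}

\subsection{Equilibria with High Participation Have Lower Revenue}

Let $Q$ be the number of regular units offered on the platform. We will show that every equilibrium with $\E[Q]\ge2M$ has revenue below $\alpha K$. Throughout, $\beta\le\alpha$, so $1-\beta\ge1/c$.

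\begin{lemma}\label{lem:compete}
In any profile with $Q>M$, the price of $z$ is at most $V+1$. So is the price of any reserve seller who stays off.
\end{lemma}

\begin{proof}
The item in question can create value only at one buyer, namely $d$ or $y_\ell$. Take an optimal matching. If that buyer does not hold the item, the price is zero. Otherwise, the other $M$ buyers among $y_1,\dots,y_M,d$ hold at most $M$ regular units. Hence some on-platform regular unit is unmatched or contributes at most $V$. Removing the item and giving that unit to its buyer loses at most $V+1$.
\end{proof}

\begin{lemma}\label{lem:trigger}
In a Platform Equilibrium with $\E[Q]\ge2M$, all reserve and standby sellers and the captive seller join with probability one.
\end{lemma}

\begin{proof}
$Q$ is a sum of independent variables in $[0,k]$, so $\operatorname{Var}(Q)\le k\,\E[Q]$. By Chebyshev's inequality,
\[
\Pr[Q\le M]\le\frac{4k}{\E[Q]}\le\frac{2k}{M}\le\frac1L .
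\]
The price of $r_\ell$ never exceeds $L$. By Lemma~\ref{lem:compete}, staying off gives her expected utility at most $(V+1)+L\cdot\frac1L=V+2$. If she joins, her price is at least $\Lambda$, because $x_\ell$ values no other item. She then earns at least $\Lambda/c=V+3$. So every reserve seller joins.

Sellers $s_\ell$ and $z$ have no links and earn zero off the platform. On the platform, $z$ has price at least $K-(K-1)=1$. For $s_\ell$, take an optimal matching without her item. Either $y_\ell$ obtains at most $L-1$, or he holds the item of $r_\ell$, which can be moved to $x_\ell$. In both cases, giving the item of $s_\ell$ to $y_\ell$ lets us gain at least $1$. So $s_\ell$ and $z$ join.
\end{proof}

When all added sellers join, each pair sees the rest of the market as a supply of \emph{imports}. An import is an object that each buyer $b_{j,t}$ of the pair can access and values at $w_t$. For a pair $\pi$ with given offers, let $\phi_\pi(n)$ be the maximum value that its buyers can obtain from those offers and up to $n$ imports. By Theorem~\ref{thm:known}(i), the increments $\phi_\pi(n)-\phi_\pi(n-1)$ are nonincreasing. They lie in $[0,V]$ and vanish for $n>2k$.

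\begin{lemma}\label{lem:local}
Suppose all added sellers join. Fix a pair $\pi$ and the actions in all other pairs. There are numbers
\[
\gamma_1\le\mu=\mu_1\le\mu_2\le\dots\le\mu_{2k}\le\rho\mu
\]
and a constant $C$ such that, for all offers in $\pi$, including empty ones,
\begin{equation}\label{eq:local}
W=C+\max_{0\le n\le2k}\bigl\{\phi_\pi(n)-\mu_1-\dots-\mu_n\bigr\}.
\end{equation}
Moreover, if all increments of the other pairs are at most $h$, then $\mu\le\max\{\gamma_1,h\}$.
\end{lemma}

\begin{proof}
The item of $s_\ell$ is valued only by $y_\ell$ and is a favorite of his. The same holds for $z$ and $d$. So some optimal matching contains all these trades. In it, the item of $r_\ell$ goes either to $x_\ell$, for $\Lambda+\gamma_\ell$, or to a regular buyer, for $\Lambda$ plus the value of an import. Hence $W-(ML+K+M\Lambda)$ is the best value of dividing $M$ objects between imports to the pairs and the options $\gamma_1,\dots,\gamma_M$. An optimal division wastes no import, because every $\gamma_\ell$ is positive.

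Form the multiset consisting of $\gamma_1,\dots,\gamma_M$ and the first $2k$ increments of every pair other than $\pi$. Let $\mu_1\le\dots\le\mu_M$ be its $M$ largest elements. If $\pi$ takes $n$ imports, then, because each pair's increments are nonincreasing, the best use of the other $M-n$ objects adds $\mu_{n+1}+\dots+\mu_M$. This proves \eqref{eq:local}.

The multiset contains $M$ elements that are at least $\gamma_1$, so $\mu_1\ge\gamma_1$. No element exceeds $\gamma_M$, since $\gamma_M\ge V$. We claim that $\mu_{n+1}\le\theta\mu_n$ for $n<M$. This is clear if $\mu_n=\gamma_M$. Otherwise, let $\gamma_\ell$ be the least of $\gamma_1,\dots,\gamma_M$ that exceeds $\mu_n$. Then $\mu_{n+1}\le\gamma_\ell=\theta\gamma_{\ell-1}\le\theta\mu_n$. It follows that $\mu_{2k}\le\rho\mu_1$.

Finally, if the other pairs' increments are at most $h$, then only $\gamma_2,\dots,\gamma_M$ can exceed $\max\{\gamma_1,h\}$. So $\mu_1\le\max\{\gamma_1,h\}$.
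\end{proof}

We call the maximization in \eqref{eq:local} the \emph{local problem}. In it, canceling an import saves at least $\mu$, and adding one costs at most $\rho\mu$. The price of a regular unit is its marginal contribution to the local problem. Write $x^+=\max\{x,0\}$.

\begin{lemma}\label{lem:prices}
In the setting of Lemma~\ref{lem:local}, let $j$ be a seller in $\pi$ and let $p$ be the price of each unit she offers.
\begin{enumerate}
\item[(a)] Under $(\on,k)$, $p\ge\min\{\mu,c/k\}$. If her partner also joins, then $p\ge\min\{\mu,w_k\}$.
\item[(b)] Under $(\on,q)$, $p\le\min\{\rho\mu,w_q\}$.
\item[(c)] Under $(\off,q)$, $p\le\min\{1/k,(\rho\mu-c/k)^+\}$. If $q=k$, then also $p\le(\rho\mu-c)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an optimal local solution with $k-1$ units of $j$. Some buyer $b_{j,t}$ holds none of them. Give him the $k$-th unit. The gain is $w_t\ge w_k$ if he was unmatched, at least $\mu$ if he held an import, and $c/t\ge c/k$ if he held a unit of $j'$. This proves the first claim.

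Now suppose $j'$ joins. Only the last case needs improving. There a unit of $j'$ is freed, and some $b_{j',t'}$ holds no unit of $j'$. By the same argument, giving him the freed unit gains at least $\min\{\mu,c/k\}$ more. The total gain is at least $\min\{\mu,2c/k\}\ge\min\{\mu,w_k\}$.

(b) Take an optimal local solution with $q$ units of $j$. If one is unmatched, then $p=0$. Otherwise one of them contributes at most $w_q$, so deleting it loses at most $w_q$. We can instead replace it by an import, which its buyer values at least as much. This loses at most $\rho\mu$.

(c) Again we may assume that all $q$ units are matched. Each is held by some $b_{j',t}$ at value $1/k$. Deleting it loses $1/k$. Replacing it by an import loses at most $\rho\mu+1/k-w_t=\rho\mu-c/t\le\rho\mu-c/k$. If $q=k$, then $b_{j',1}$ holds one of the units, and we can take $t=1$.
\end{proof}

\begin{lemma}\label{lem:dominance}
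In the setting of Lemma~\ref{lem:local}, fix also the action of $j$'s partner.
\begin{enumerate}
\item[(a)] For every $q$, seller $j$ earns at least as much from $(\on,k)$ as from $(\off,q)$. Equality is possible only if $q=k$, $\rho\mu\ge V$, and her partner stays off.
\item[(b)] If her partner joins and $q<k$, she earns strictly more from $(\on,k)$ than from $(\on,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:prices} throughout.

(a) Suppose $\mu<c/k$. Then $(\on,k)$ earns at least $k\mu/c$, while $(\off,q)$ earns at most $k(\rho-1)\mu<k\mu/c$.

Suppose instead that $\mu\ge c/k$. Then $(\on,k)$ earns at least $1$, while $(\off,q)$ earns at most $q/k$. Equality forces $q=k$ and $\rho\mu-c\ge1/k$, that is, $\rho\mu\ge V$. Since $\rho c<V$, this gives $\mu>c$. If the partner joined, $(\on,k)$ would then earn at least $k\min\{\mu,w_k\}/c>1$. So equality also forces the partner to stay off.

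(b) We have $q\rho<k$ and $qw_q=c+q/k<c+1=kw_k$. Therefore $q\min\{\rho\mu,w_q\}<k\min\{\mu,w_k\}$. Both actions pay the same fee rate, which is below $1$.
\end{proof}

\begin{lemma}\label{lem:lowrev}
Every Platform Equilibrium at a fee $\beta\le\alpha$ with $\E[Q]\ge2M$ has revenue at most $\alpha(K-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trigger}, all added sellers join, so Lemma~\ref{lem:dominance} applies to every realization of the regular sellers' actions.

Suppose a regular seller $j$ plays $(\off,q)$ with positive probability. This action is a best response, so equality holds in Lemma~\ref{lem:dominance}(a) almost surely. Hence $q=k$, and almost surely $\rho\mu\ge V$ and her partner stays off. Applying the same reasoning to the partner, we see that both play $(\off,k)$ with probability one. In any other pair, both sellers join with probability one, and by Lemma~\ref{lem:dominance}(b) both play $(\on,k)$. So the regular sellers play pure strategies, and each pair is of one of these two kinds.

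In a pair playing $(\on,k)$, each buyer $b_{j,t}$ already obtains $w_t$, so all increments are zero. In a pair playing $(\off,k)$, each buyer obtains $1/k$, and an import adds at most $V-1/k=c$. By Lemma~\ref{lem:local}, every pair faces $\mu\le c$, and so $\rho\mu<V$. This rules out pairs playing $(\off,k)$.

Thus all regular sellers play $(\on,k)$, and every pair faces $\mu=\gamma_1$. By Lemma~\ref{lem:prices}(b), the $2kN$ regular units have total price at most $2kN\cdot2\gamma_1=1$. The reserve and standby items have total price at most $2ML$. Since $Q\ge2M$, Lemma~\ref{lem:compete} bounds the price of $z$ by $V+1$. The revenue is therefore at most $\alpha(2ML+V+2)=\alpha(K-1)$.
\end{proof}

\subsection{Completing the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:bad}, a platform-optimal pair has revenue at least $\alpha K$. Since $\alpha>0$, Lemma~\ref{lem:lowrev} then implies $\E[Q]<2M$.

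Consider any feasible matching. The buyers $x_\ell$, $y_\ell$ and $d$ together obtain at most $2ML+K$. Regular buyers obtain at most $ML$ from reserve items and at most $QV$ from on-platform regular units. Each remaining regular buyer obtains at most $1/k$, and there are at most $2kN$ of them. Hence
\[
\E[W]\le2N+2MV+3ML+K=2N+O(\log N).
\]
On the other hand, $W^\star\ge2N(1+cH_k)$. Taking $N$ large proves the theorem.
\end{proof}

Some sellers are indifferent in the equilibrium of Lemma~\ref{lem:bad}. The result does not depend on these ties.

\begin{corollary}\label{cor:open}
The inequality of Theorem~\ref{thm:lower} holds for a nonempty open set of unit-demand value matrices on a fixed network.
\end{corollary}

\begin{proof}
Take a market as above that satisfies the inequality. Give each $s_\ell$ a new linked buyer who values only her item, at $\delta$, and lower the value of each $b_{j,t}$ for the units of $j$ by $\delta$. At $\delta=0$ the game is unchanged. For small $\delta>0$, the profile of Lemma~\ref{lem:bad} is a strict equilibrium. Indeed, $(\on,q)$ now earns a regular seller $1-q\delta/c$, joining lowers the utility of $s_\ell$ from $\delta$ to $\delta/c$, and all other deviations were already strictly worse. So the profile is an equilibrium at fee $\alpha$ on an open set $\mathcal V$ of value matrices whose closure contains the matrix with $\delta=0$.

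Take any sequence in $\mathcal V$ converging to that matrix, with a platform-optimal pair for each term. Payoffs are continuous in the values and the fee. So each limit point of these pairs is a fee and an equilibrium of the unperturbed market, with revenue at least $\alpha K$. It therefore has $\E[Q]<2M$ and obeys the welfare bound in the proof of Theorem~\ref{thm:lower}. By continuity, the strict inequality holds for all matrices in $\mathcal V$ close enough to the unperturbed one.
\end{proof}

\section{Generalizations}\label{sec:general}

We now vary the sellers' information, their costs, and the class of valuations. The two theorems below are proved in Appendix~\ref{app:general}.

\subsection{Incomplete Information and Split Offers}

Lemma~\ref{lem:cover} holds profile by profile, and the deviation of Lemma~\ref{lem:offer} depends only on the seller's own item set. Suppose that valuations and links are drawn from an arbitrary joint distribution, and that sellers act after observing arbitrary signals. A seller can always ignore her signal and use that deviation. So Theorem~\ref{thm:upper} holds in every Bayes--Nash equilibrium, with $\E[W^\star]$ in place of $W^\star$.

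The same proof applies if a seller may offer nothing, or may put some items on the platform and keep others off it, paying the fee only on the former. We do not claim tightness for such split offers when $k\ge2$.

\subsection{Sellers with Production Costs}

Suppose item $g$ costs its owner $\kappa_g\ge0$ if it is sold, and write $\kappa(T)=\sum_{g\in T}\kappa_g$. Welfare is value minus cost. As in the cost model of \citet{EMP23}, we pass to net valuations
\[
\hat v_i(T)=\max_{T'\subseteq T}\bigl(v_i(T')-\kappa(T')\bigr),
\]
and compute $W$ and $p_\lambda$ from them. A listing $\lambda$ of $g$ then trades at $\kappa_g+p_\lambda$, and the fee is charged on this whole amount. Ties between optimal allocations may be broken by any fixed rule.

\begin{theorem}\label{thm:cost}
Let $O$ be the set of items sold in an optimal allocation. In every coarse correlated equilibrium at a fee $\beta\le\alpha<1$,
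\[
W^\star\le\Bigl(1+\frac{H_k}{1-\alpha}\Bigr)\E[W]+\frac{\alpha}{1-\alpha}\,\kappa(O).
\]
For every $\alpha$, $k$ and value of $\kappa(O)$, some market has a pure Platform Equilibrium attaining equality.
\end{theorem}

For $k=1$ and unit-demand buyers this recovers the bound of \citet[Section~6.2]{EMP23}, with the total cost of all items replaced by the cost of those in $O$.

\subsection{Submodular Buyers}

Without gross substitutes, competitive prices need not exist, so a different payment rule is needed. Suppose seller $j$ is paid her \emph{marginal contribution} $\Delta_j(a)=W(a)-W(a_{-j})$, less the fee if she joins. For $k=1$ and gross-substitutes buyers, this is her maximum competitive price.

\begin{theorem}\label{thm:submod}
Suppose sellers are paid their marginal contributions and the fee is at most $\alpha<1$. If all valuations are monotone and submodular, then for every $k$, every coarse correlated equilibrium satisfies $W^\star\le\frac{2-\alpha}{1-\alpha}\E[W]$. If valuations may be XOS (maxima of additive functions), no bound independent of the number of sellers holds, even with one buyer and $k=1$.
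\end{theorem}

The first bound is tight, already for $k=1$, by Corollary~\ref{cor:exact}. So the factor $H_k$ in Theorem~\ref{thm:upper} is due to pricing items separately.

\section{Conclusion and Future Directions}

Under a fee cap $\alpha$, with gross-substitutes buyers and at most $k$ items per seller, the price of anarchy of Platform Equilibrium is exactly $1+H_k/(1-\alpha)$. This value does not depend on whether the platform selects the equilibrium, or on whether its revenue counts as welfare. We leave two questions open.

\begin{enumerate}
\item We have not determined the worst-case loss of the equilibrium with the \emph{highest welfare} at a fixed fee $\alpha>0$. It lies between $H_k/(1-\alpha)$ and $1+H_k/(1-\alpha)$. For the lower bound, give one seller $k$ identical units, $k$ linked unit-demand buyers of value $(1+\epsilon)/k$, and $k$ unlinked ones of values $c/1,\dots,c/k$. Her unique best action is $(\off,k)$.
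\item Theorem~\ref{thm:lower} lets the platform choose among Nash equilibria. A platform that can send correlated recommendations has more options, and we do not know whether its revenue-maximizing choice has a better guarantee than Theorem~\ref{thm:upper}.
\end{enumerate}

\appendix

\section{Missing Proof in Section~\ref{sec:prelim}}\label{app:lift}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Given listing prices $\mathbf q\ge0$, let $p_g$ be the least price of a listing of $g$ that buyer $i$ can access. For a set $X$ of listings, let $D(X)$ be the set of items with an accessible listing in $X$. The utility of $X$ at $\mathbf q$ is at most the utility of $D(X)$ at $\mathbf p$. Conversely, any set of items can be bought at its $\mathbf p$-price by choosing cheapest accessible listings. So a set $X$ is demanded at $\mathbf q$ exactly when $D(X)$ is demanded at $\mathbf p$ and $X$ consists of one cheapest accessible listing of each item of $D(X)$, together with listings of price zero.

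Let $X$ be demanded at $\mathbf q$, and let $\mathbf q'\ge\mathbf q$ induce item prices $\mathbf p'\ge\mathbf p$. Since $v_i$ is gross substitutes, some $D'$ demanded at $\mathbf p'$ contains all items of $D(X)$ whose price is unchanged. Let $X_+=\{\lambda\in X:q'_\lambda=q_\lambda>0\}$. The members of $X_+$ are cheapest accessible listings of distinct items of $D(X)$, and they remain cheapest at $\mathbf q'$. So those items have unchanged prices and belong to $D'$.

Extend $X_+$ to a set with one cheapest accessible listing, at $\mathbf q'$, of each item of $D'$. Then add all listings of $\mathbf q'$-price zero. By monotonicity, the resulting set is demanded at $\mathbf q'$. It contains every listing of $X$ whose price is unchanged.
\end{proof}

\section{Generalizations}\label{app:general}

\subsection{Sellers with Production Costs}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
The valuation $\hat v_i$ is monotone. At prices $\mathbf p\ge0$, its demanded sets are the sets demanded by $v_i$ at prices $\mathbf p+\kappa$, enlarged by any items with $p_g=0$. So $\hat v_i$ inherits the gross-substitutes property, and $W$ is monotone and submodular.

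An off-platform listing $\lambda$ yields profit $p_\lambda\ge0$. Hence $\E[u_j]\ge0$ in equilibrium. An on-platform listing $\lambda$ of $g$ yields $(1-\beta)p_\lambda-\beta\kappa_g$ if it is sold. If it is unsold, it yields zero and $p_\lambda=0$. In both cases the profit lies between $(1-\alpha)p_\lambda-\alpha\kappa_g$ and $p_\lambda$. In particular, $\sum_ju_j(a)\le W(a)$.

Let $O_j=O\cap I_j$, and suppose it has $h\ge1$ items. The random offer of Lemma~\ref{lem:offer} has expected size $h/H_h$, so it contains each item of $O_j$ with probability $1/H_h$. Since $j$ does not gain by joining with this offer,
\[
H_k\,\E[u_j]\ge H_h\,\E[u_j]\ge(1-\alpha)\,\E\bigl[W(O_j^\on\mid a_{-j})\bigr]-\alpha\,\kappa(O_j).
\]
The outer inequality also holds when $O_j$ is empty. By monotonicity and submodularity, $W^\star=W(O^\on)\le W(a)+\sum_jW(O_j^\on\mid a_{-j})$. Taking expectations and summing the displayed inequality over $j$ proves the bound.

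For equality, take a pair in which each unit costs $\kappa_0\ge0$. Raise the values $1/k$ by $\kappa_0$ and the values $w_t$ by $c\kappa_0$. Against $(\off,k)$, the action $(\off,q)$ still earns $q/k$. Under $(\on,q)$, each unit trades at $c/q+c\kappa_0$, so the seller earns $q\bigl((1-\alpha)(c/q+c\kappa_0)-\kappa_0\bigr)=1$. Hence both sellers playing $(\off,k)$ is an equilibrium at fee $\alpha$, with welfare $2$. Here $\kappa(O)=2k\kappa_0$ and $W^\star=2(1+cH_k)+(c-1)\kappa(O)$, and $c-1=\alpha/(1-\alpha)$.
\end{proof}

\subsection{Submodular Buyers}

\begin{proof}[Proof of Theorem~\ref{thm:submod}]
Fix a profile $a$. Let $A_i$ be the set of accessible items that buyer $i$ receives in an optimal allocation at $a$. Let $O_i$ be his set in an allocation of value $W^\star$. Put $m_{ij}=v_i(A_i)-v_i(A_i\setminus I_j)$. Submodularity gives $\sum_jm_{ij}\le v_i(A_i)$. Also $\Delta_j(a)\le\sum_im_{ij}$. Therefore $\sum_j\Delta_j(a)\le W(a)$.

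If $j$ joins with all her items, it is feasible to give each buyer $i$ the set $(A_i\setminus I_j)\cup(O_i\cap I_j)$. By monotonicity and submodularity, this set is worth at least $v_i(A_i)-m_{ij}+v_i(O_i\cap I_j\mid A_i)$. Moreover,
\[
\sum_jv_i(O_i\cap I_j\mid A_i)\ge v_i(O_i\mid A_i)\ge v_i(O_i)-v_i(A_i).
\]
Summing over buyers and sellers yields $\sum_j\bigl(W(I_j^\on\cup a_{-j})-W(a)\bigr)\ge W^\star-2W(a)$. Equivalently,
\[
\sum_jW(I_j^\on\mid a_{-j})\ge W^\star-2W(a)+\sum_j\Delta_j(a).
\]
In equilibrium, $\E[\Delta_j]\ge\E[u_j]\ge\E[W(I_j^\on\mid a_{-j})]/c$. Hence
\[
W^\star\le2\,\E[W]+(c-1)\,\E\Bigl[\sum_j\Delta_j\Bigr]\le(1+c)\,\E[W]=\frac{2-\alpha}{1-\alpha}\,\E[W].
\]

For the second claim, take unit-supply sellers $0,1,\dots,m$ with $m\ge2$, and one buyer linked only to seller $0$. Let $v(T)=\max\{2\,|T\cap\{0\}|,\,|T\setminus\{0\}|\}$. Suppose nobody joins. Seller $0$ earns $2$ and cannot earn more, and any other seller who joins contributes nothing. This is an equilibrium at every fee. Its welfare is $2$, while $W^\star=m$.
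\end{proof}

\end{document}
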